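\documentclass[aps,pre,onecolumn,amsmath,amssymb]{revtex4-1}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\G}{\mathrm{GALI}}
\newcommand{\Gb}{\overline{\mathrm{GALI}}}
\newcommand{\cn}{\operatorname{cn}}
\newcommand{\sn}{\operatorname{sn}}
\newcommand{\dn}{\operatorname{dn}}

\begin{document}

\title{Critical behavior of the Generalized Alignment Index (GALI) for regular motion near the destabilization of periodic orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how the asymptotic value of the Generalized Alignment Index GALI$_k$ behaves for regular orbits at distance $D$ from a periodic orbit whose energy $E$ approaches the destabilization energy $E_c$. In any number of degrees of freedom, and under generic conditions, this value has exact order $D^{2(k-1)}/(E_c-E+D)^{\gamma}$. The exponent is $\gamma=2$ at a period-doubling or pitchfork bifurcation. At a Hamiltonian Hopf bifurcation it is $2$ for $k=2$ and $7/2$ for $k\ge3$. At fixed distance the index therefore grows as the orbit approaches instability. For the orbit SPO1 of the Fermi-Pasta-Ulam-Tsingou $\beta$ model with any odd number $N\ge5$ of particles we need no genericity assumption. We prove that it loses stability in a supercritical pitchfork bifurcation, and that KAM tori have density one around it at all but countably many lower energies. On these tori GALI$_k/D^{2(k-1)}$ diverges at least as $(E_c-E)^{-2}$, for $k=2$ in every such chain and for any fixed $k$ in long chains.
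\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Deciding whether an orbit of a multidimensional Hamiltonian system is regular or chaotic is a basic task of nonlinear dynamics. The Generalized Alignment Index (GALI) \cite{SBA07} does so by following the volume spanned by $k$ normalized deviation vectors. This volume decays exponentially for chaotic orbits and as a power of time for stable periodic orbits \cite{MSA12}. On an $N$-dimensional torus it stays positive when $k\le N$ \cite{SBA07,SBA08,SM16}.

The height of this plateau was studied numerically by Moges, Manos and Skokos \cite{MMS20} near two simple periodic orbits, SPO1 and SPO2, of the Fermi-Pasta-Ulam-Tsingou (FPUT) $\beta$ model. They found that it falls with $k$, rises with the distance $D$ from the periodic orbit, and falls as the energy approaches the destabilization energy $E_c$. They had to lower $D$ while raising the energy, and they linked the last trend to this. The effect of the energy itself was thus left undetermined. Later work has treated the computation of the index without variational equations \cite{MHS24}, dissipative systems \cite{MMRS25}, and decay rates for chaotic orbits \cite{SLA26}. We know of no formula for the plateau near a bifurcation.

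Here we prove a scaling law in the two variables $D$ and $E_c-E$ (Theorem~\ref{th:1}). It covers period-doubling, pitchfork and Hamiltonian Hopf bifurcations, and for supercritical ones it holds up to and including $E_c$. It shows that the energy acts in the direction opposite to the observed trend. We then treat SPO1 without any unverified hypothesis (Theorem~\ref{th:2}).

The plateau is governed by the twist of the tori. The isoenergetic twist of the low-dimensional normal forms at these bifurcations was computed by Dullin and Ivanov \cite{DI}, and the persistence of tori near a Hamiltonian Hopf bifurcation was studied in \cite{BHHN}. The reduction of the stability of SPO1 to Lam\'e equations is known, and its threshold has been computed numerically \cite{ABS06,AB06}. A figure-eight structure suggesting a supercritical bifurcation was seen for $N=5$ in \cite{AB06}. We also use Rink's normal form theorem for the chain \cite{R06}.

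Section~\ref{sec:model} introduces the model, the index and two tools. Section~\ref{sec:main} contains the theorems and their proofs. The choice of deviation vectors is examined in Sect.~\ref{sec:dev}, and Sect.~\ref{sec:sum} discusses the results and their limits.

\section{Model and analytical techniques}\label{sec:model}

We consider real analytic Hamiltonians $H(z)$, $z\in\mathbb R^{2N}$. Our main example is the FPUT $\beta$ chain with fixed ends, $x_0=x_{N+1}=0$, and $\beta=1$:
\begin{equation}\label{eq:fput}
H=\sum_{i=1}^N\frac{p_i^2}{2}+\sum_{i=0}^N\left[\frac{(x_{i+1}-x_i)^2}{2}+\frac{(x_{i+1}-x_i)^4}{4}\right].
\end{equation}
Deviation vectors evolve as $v(t)=\mathbf M(t)v$, where $\mathbf M(t)$ is the tangent map of the flow. We denote its singular values by $\sigma_1\ge\sigma_2\ge\cdots$ and the standard symplectic matrix by $\mathbf J$.

\subsection{The GALI method}

For unit vectors $v_1,\dots,v_k$ the index is
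\begin{equation}
\G_k(t)=\frac{\|\mathbf M(t)v_1\wedge\dots\wedge\mathbf M(t)v_k\|}{\|\mathbf M(t)v_1\|\cdots\|\mathbf M(t)v_k\|}.
\end{equation}
We take the $v_i$ independent and uniform on the sphere. Given a periodic orbit of energy $E$ and a point $z_E$ on it, we draw the initial condition (IC) uniformly from
\begin{equation}\label{eq:ball}
\mathcal B(E,D)=\{z:\ |z-z_E|\le D,\ |H(z)-E|\le D^2\}.
\end{equation}
This is a randomly directed perturbation of size $D$ that essentially preserves the energy.

On a torus the index keeps oscillating, so we describe its values at typical late times. We write $\Gb_k\gtrsim X$ if for each $\delta>0$ there is $c_\delta>0$ such that
\begin{equation}
\liminf_{T\to\infty}\frac1T\int_0^T\mathbb P\bigl[\G_k(t)\ge c_\delta X\bigr]dt\ge1-\delta
\end{equation}
whenever the small parameters are small enough. The relation $\lesssim$ is defined in the same way, and $\asymp$ means both. Constants may depend on $H$, and hence on $N$.

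\begin{lemma}\label{lem:svd}
Let $v_{i,j}$ be the coordinates of $v_i$ in the right singular basis of $\mathbf M(t)$. Then
\begin{equation}
\bigl|\det(v_{i,j})_{i,j\le k}\bigr|\le\frac{\sigma_1^k}{\sigma_1\cdots\sigma_k}\,\G_k(t)\le\prod_{i=1}^k|v_{i,1}|^{-1}.
\end{equation}
Both bounds are almost surely positive and finite, and their laws do not depend on $\mathbf M(t)$.
\end{lemma}

\begin{proof}
We have $\sigma_1|v_{i,1}|\le\|\mathbf Mv_i\|\le\sigma_1$. The norm of the wedge product is at most $\sigma_1\cdots\sigma_k$. It is at least its leading component, $\sigma_1\cdots\sigma_k|\det(v_{i,j})|$. The last claim follows from rotation invariance.
\end{proof}

\subsection{The tangent map on KAM tori}

\begin{lemma}\label{lem:kam}
For all $C_1,C_2>0$ there is $C_3$ such that the following holds for small $D$. Let $\mathcal D\subset\mathbb R^N$ have diameter at most $1$. Let $\mathcal H(A)+f(A,\theta)$ be real analytic on the complex $D^{C_1}$-neighborhood of $\mathcal D\times\mathbb T^N$, with
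$\|\mathcal H''\|,\|(\mathcal H'')^{-1}\|\le D^{-C_1}$ and $|f|\le D^{C_3}$ there.
Then, up to a set of measure $D^{C_2}$, the set $\mathcal D\times\mathbb T^N$ is covered by invariant Lagrangian tori with Diophantine linear flow. Their parametrizations are $D^{C_2}$-close in $C^1$ to flat ones. On each of them, as $t\to\infty$,
\begin{equation}\label{eq:shear}
t^{-1}\mathbf M(t)=\mathbf J\,\mathbf Y(z(t))^T\,\mathcal H''\,\mathbf Y(z(0))+O(D^{C_2})+o(1),\qquad \mathbf Y=\partial A/\partial z .
\end{equation}
\end{lemma}

\begin{proof}
The existence, measure and closeness of the tori are the classical KAM theorem with polynomial dependence on the data. See Theorem~1 of \cite{BC18} and the embedding estimates in its proof, which rest on \cite{P01}. We apply them with the angular width reduced to a high power of $D$.

For \eqref{eq:shear} we use the frame of \cite{LGJV05}. Let $\mathbf L(\theta)$ be the derivative of the parametrization, and write
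$v=\mathbf LX-\mathbf J\mathbf L(\mathbf L^T\mathbf L)^{-1}Z$.
The columns of $\mathbf L$ solve the variational equations, and $Z$ is their symplectic product with $v$. Hence $\dot Z=0$ and $\dot X=\mathbf S(\theta(t))Z$. The matrix $\mathbf S$ is a smooth function of $\mathbf L$ and of the Hessian of $\mathcal H+f$, and it equals $\mathcal H''$ in the unperturbed case. By unique ergodicity $X(t)/t$ tends to the torus average of $\mathbf S$ applied to $Z$. Increasing $C_3$ absorbs all powers of $D$ lost in these estimates.
\end{proof}

Formula \eqref{eq:shear} keeps its form under symplectic changes of variables whose derivatives are bounded by fixed powers of $1/D$. A change with bounded distortion alters each $\sigma_j$ by a bounded factor only.

\section{The behavior of the GALI for regular orbits}\label{sec:main}

\subsection{Regular motion near a generic destabilization}

Let an analytic family of periodic orbits be stable for $E<E_c$, and put $\mu=E_c-E\ge0$. At $E_c$ let the transversal multipliers be simple and on the unit circle, except for one non-semisimple collision of one of the following types:
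\begin{itemize}
\item a double multiplier $-1$ (period doubling, $d=1$);
\item a double multiplier $+1$, odd under a symplectic involution that preserves $H$ and fixes the orbits pointwise (pitchfork, $d=1$);
\item a double pair $e^{\pm i\vartheta}$ (Hamiltonian Hopf, $d=2$).
\end{itemize}

\noindent(A1) The number $2\pi$, the arguments of the $N-1-d$ simple pairs, and $\vartheta$ if $d=2$, are rationally independent.

\smallskip
Under (A1), standard normal form theory \cite{ETBCI,vdM} gives for every $L$ analytic symplectic coordinates near the critical orbit in which
\begin{equation}\label{eq:nf}
H=h(I,S)+\varsigma\left[\tfrac12|p|^2+\tfrac12m|q|^2+\tfrac14b|q|^4+\cdots\right]+O(|\zeta|^L),\qquad\varsigma=\pm1 .
\end{equation}
For period doubling they live on a double cover. The notation is as follows.
\begin{itemize}
\item The pair $(\varphi,I_0)$ consists of the angle and the action of the periodic orbits.
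\item The variables $\xi_j\in\mathbb R^2$ describe the simple pairs, and $I_j=|\xi_j|^2/2$.
\item The variables $q,p\in\mathbb R^d$ describe the critical modes. We set $S=q\wedge p$, which is absent for $d=1$.
\item The periodic orbits are given by $\zeta=(\xi,q,p)=0$.
\end{itemize}
The coefficients $m$, $b$, and those of the finitely many omitted powers of $|q|^2$, are analytic in $(I,S)$. Let $g=\nabla_Im$ and $\mathbf h=(\partial^2h/\partial I_i\partial I_j)$, both taken at the critical orbit.

\smallskip
\noindent(A2) Along the family, $m=m_1\mu+O(\mu^2)$ with $m_1>0$. At the critical orbit $b\ne0$ and $h_{00}\neq0$. The leading principal minors of $\mathbf h-\varsigma\kappa b^{-1}gg^T$ are nonzero for $\kappa=1/3$ and for $\kappa=\kappa_*$, a universal constant defined in Step~2 below.

\smallskip
The bifurcation is supercritical if $b>0$ and subcritical if $b<0$.

\begin{theorem}\label{th:1}
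Assume {\rm(A1)} and {\rm(A2)}, and let $\mu\ge0$ and $D>0$ tend to zero. If $b<0$, require $D\le c_0\mu$ with a suitable $c_0>0$. Then the probability that the IC lies on an $N$-dimensional KAM torus tends to $1$. Moreover, for $2\le k\le N$ and uniformly in $(\mu,D)$,
\begin{equation}\label{eq:law}
\Gb_k\asymp\frac{D^{2(k-1)}}{(\mu+D)^\gamma},\qquad
\gamma=\begin{cases}2,&d=1\ \text{ or }\ k=2,\\[2pt] 7/2,&d=2\ \text{ and }\ k\ge3.\end{cases}
\end{equation}
\end{theorem}

\begin{proof}
\emph{Step 1: scaling.}
The set \eqref{eq:ball} fills a fixed fraction of a box
\[
|\varphi-\varphi_E|\le CD,\qquad |I_0-I_0(E)|\le CD^2,\qquad \zeta=Dw,\quad |w|\le C .
\]
It therefore suffices to treat the uniform law on this box. At the cost of a small probability we assume that $|w_p|$ and all $|w_{\xi_j}|$ are bounded below. Put
\begin{equation}
\epsilon=\sqrt{\mu+D},\qquad\eta=D/\epsilon^2\in(0,1],\qquad q=\epsilon Q,\qquad p=\epsilon^2P .
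\end{equation}
The bracket in \eqref{eq:nf} becomes $\epsilon^4e$, where
\[
e=\tfrac12|P|^2+\tfrac12\hat m|Q|^2+\tfrac14b|Q|^4+O(\epsilon^2|Q|^6),\qquad\hat m=m/\epsilon^2=m_1(1-\eta)+O(\epsilon^2).
\]
At the IC we have $Q=\epsilon\eta w_q$ and $P=\eta w_p$. Hence $e=\frac12\eta^2|w_p|^2+O(\epsilon^2\eta^2)$ and $\hat S=S/\epsilon^3=O(\epsilon\eta^2)$. If $b<0$, a small $c_0$ keeps $e$ well below the top of the potential barrier. So $|Q|,|P|=O(\eta)$ along the orbits of the truncated system.

The truncated system is integrable, with actions $A=(I_0,J,S,I_1,I_2,\dots)$. Here $J=\epsilon^3\hat J$ and
\begin{equation}\label{eq:action}
\hat J=\frac1{2\pi i}\oint\bigl(\hat S^2-2eX+\hat mX^2+\tfrac12bX^3+\cdots\bigr)^{1/2}\frac{dX}X .
\end{equation}
The contour encloses $X=0$ and the turning points of $X=|Q|^2$. For $d=1$ this is the usual action. For $d=2$ it is twice the radial action plus $|\hat S|$, and the angles are conjugate to $(J\pm S)/2$. The integral is analytic in all its arguments, also at $e=\hat S=0$ when $\hat m>0$, and it is even in $\hat S$.

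Let $e=F(\hat J,\hat S,\hat m)$ be the inverse function for the purely quartic potential. The omitted terms change it by $O(\epsilon^2)$, together with its derivatives. First-order averaging gives, for $\hat m>0$,
\begin{equation}\label{eq:F}
F=\sqrt{\hat m}\,\hat J+\frac{b}{8\hat m}(3\hat J^2-\hat S^2)+\text{cubic terms}.
\end{equation}

\emph{Step 2: the twist.}
Let $\mathcal H(A)$ be the truncated Hamiltonian. Let $\mathbf\Delta$ be diagonal, with entry $\epsilon$ in the positions $J$ and $S$ and entry $1$ elsewhere. By the chain rule, $\mathbf T=\mathbf\Delta\mathcal H''\mathbf\Delta$ has the blocks
\begin{equation}\label{eq:T}
\mathbf T_{II}=\mathbf h+\varsigma F_{mm}gg^T,\quad\mathbf T_{IJ}=\varsigma F_{Jm}g,\quad T_{JJ}=\varsigma F_{JJ},\quad T_{SS}=\varsigma F_{SS},\quad \mathbf T_{SI}=0,\quad T_{SJ}=0,
\end{equation}
up to $O(\epsilon)$, with $F$ evaluated at $\hat S=0$. A leading principal minor of order at least $2$ is thus, up to sign and $O(\epsilon)$, a product of the following factors: $F_{JJ}$, the factor $F_{SS}$ if the index $S$ is included, and a leading principal minor of
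\[
\mathbf h-\varsigma\kappa b^{-1}gg^T,\qquad\kappa=b\,(F_{Jm}^2/F_{JJ}-F_{mm}).
\]

We claim that for each admissible $\eta\in[0,1]$ this product is an analytic function of $|w_p|^2>0$ which is not identically zero.

For $\eta<1$ let $w_p\to0$. By \eqref{eq:F}, $F_{JJ}\to3b/4\hat m$, $F_{SS}\to-b/4\hat m$ and $\kappa\to1/3$. So (A2) applies.

For $\eta=1$, which occurs only if $b>0$, we have $\hat m=0$. Then $F\propto\hat J^{4/3}$, so $F_{JJ}\ne0$. By scaling, $\kappa$ is a pure number, which we call $\kappa_*$. Finally, differentiating \eqref{eq:action} twice in $\hat S$ shows that $F_{SS}$ is a nonzero multiple of the Beta function value $B(-\frac14,\frac12)\neq0$. This proves the claim.

By compactness in $\eta$, the probability that one of these minors is smaller than $\delta'$ tends to zero with $\delta'$, uniformly for small $(\mu,D)$. We discard that event. In particular $\|\mathcal H''\|\le C/D$ and $\|(\mathcal H'')^{-1}\|\le C$.

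\emph{Step 3: the tori.}
Divide $Q$ and $P$ by $\eta$, $\xi$ by $D$, and $I_0-I_0(E)$ by $D^2$. The remaining tori of the truncated system then belong to a compact analytic family of regular tori, which includes $\eta=0$ and $\epsilon=0$. So their action-angle variables are uniformly analytic in the scaled variables.

Since $\eta\ge D$ and $\epsilon^2\ge D$, undoing the scaling costs only fixed powers of $D$, independent of $L$. On the other hand $|\zeta|\le C\epsilon\eta\le C\sqrt D$, so the remainder in \eqref{eq:nf} is $O(D^{L/2})$. For large $L$, Lemma~\ref{lem:kam} applies with $C_2$ as large as we wish. This gives the claim about KAM tori, and makes the error in \eqref{eq:shear} negligible.

\emph{Step 4: singular values.}
The rows of $\mathbf\Delta^{-1}\mathbf Y$ are $dI_0$ and
\begin{align*}
\epsilon^{-1}dJ&=F_J^{-1}\,P\cdot dp+O(\eta^2)\,dI_0+O(\epsilon\eta),\\
\epsilon^{-1}dS&=Q\wedge dp+\epsilon\,dq\wedge P,\qquad\qquad dI_j=\xi_j\cdot d\xi_j .
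\end{align*}
In the first line we used $\partial\hat J/\partial\hat m=O(\eta^2)$ and $\partial\hat J/\partial\hat S=O(\hat S)$. At the IC the third row equals $\epsilon\eta\,(w_q\wedge dp+dq\wedge w_p)$.

At late times the orbit is equidistributed on its torus. Outside a small fraction of the time we therefore have $|P|\ge c\eta$, and also $|Q\cdot P|\ge c\eta^2$ if $d=2$. Consequently
\[
\mathbf\Delta^{-1}\mathbf Y(z(t))=\mathbf R\mathbf\Lambda\mathbf U,\qquad\mathbf\Delta^{-1}\mathbf Y(z(0))=\mathbf R_0\mathbf\Lambda_0\mathbf U_0,
\]
where
\begin{equation}\label{eq:weights}
\mathbf\Lambda=\mathrm{diag}(1,\eta,\eta,D,\dots,D),\qquad\mathbf\Lambda_0=\mathrm{diag}(1,\eta,\epsilon\eta,D,\dots,D).
\end{equation}
The third entries are omitted for $d=1$. The $N$ singular values of $\mathbf U$ and $\mathbf U_0$ are bounded above and below. The matrices $\mathbf R$ and $\mathbf R_0$ differ from the identity only by an entry $O(\eta^2)$ in position $(J,0)$.

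By \eqref{eq:shear}, $\sigma_1\cdots\sigma_k/t^k$ is comparable to the largest $k\times k$ minor of
\begin{equation}\label{eq:matrix}
\mathbf\Lambda\,(\mathbf R^T\mathbf T\mathbf R_0)\,\mathbf\Lambda_0 .
\end{equation}
The middle factor is bounded. For $k\ge2$ it has the same leading principal minors as $\mathbf T$, and these are bounded below. The entries in \eqref{eq:weights} are nonincreasing, so the leading minor gives the order:
\[
\frac{\sigma_1\cdots\sigma_k}{t^k}\asymp
\begin{cases}\eta^2D^{2(k-2)},&d=1\text{ or }k=2,\\ \epsilon\eta^4D^{2(k-3)},&d=2\text{ and }k\ge3.\end{cases}
\]

It remains to see that $\sigma_1/t\asymp1$. The upper bound is clear. For small $\eta$ the corner entry of \eqref{eq:matrix} is $h_{00}+O(\eta^2+\epsilon)$. For $\eta$ bounded below we use $\sigma_1^2\ge\sigma_1\sigma_2\ge c\eta^2t^2$. Lemma~\ref{lem:svd} and $\eta=D/\epsilon^2$ now give \eqref{eq:law}.
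\end{proof}

\subsection{Regular motion in the neighborhood of SPO1}

For odd $N$, SPO1 is the solution of \eqref{eq:fput} in which the even particles rest and consecutive odd particles move oppositely. We cannot check (A1) for it at $E_c$. The next theorem avoids both (A1) and (A2) by taking $D$ small at each energy.

\begin{theorem}\label{th:2}
Let $N\ge5$ be odd.
\begin{enumerate}
\item[(i)] SPO1 is linearly stable below a single energy $E_c$ and unstable above it. At $E_c$ it undergoes a nondegenerate supercritical pitchfork bifurcation.
\item[(ii)] Let $E\in(0,E_c)$ lie outside a certain countable set, and let $D\to0$. Then the probability that the IC lies on an $N$-dimensional KAM torus tends to $1$. Moreover $\Gb_k\asymp D^{2(k-1)}$ for $2\le k\le N$, with constants depending on $E$.
\item[(iii)] Let $k=2$, or let $k\ge3$ and $N\ge N_0(k)$. For the energies of {\rm(ii)} close to $E_c$, and for $D$ small depending on $E$,
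\begin{equation}
\Gb_k\gtrsim\frac{D^{2(k-1)}}{(E_c-E)^2},
\end{equation}
with constants independent of $E$.
\end{enumerate}
\end{theorem}

We first introduce coordinates. Put $n=N+1$ and $\alpha=\pi/n\le\pi/6$. For $|l|<n/2$ and $0\le i<n$ let
\[
\chi_l(i)=\cos[l\alpha(i+\tfrac12)]-(-1)^i\sin[l\alpha(i+\tfrac12)] .
\]
These functions are orthonormal for the average $\langle\cdot\rangle$ over $i$, and
\begin{equation}\label{eq:prod}
\chi_l\chi_{l'}=\tfrac12(\chi_{l+l'}+\chi_{l-l'}+\chi_{l'-l}-\chi_{-l-l'}).
\end{equation}
The normal mode expansion reads $x_{i+1}-x_i=\pm u(i)$, with signs $+,-,-,+,\dots$ and $u=\sum_lu_l\chi_l$. The Lagrangian per bond is
\[
\sum_l\frac{\dot u_l^2}{2\omega_l^2}-\Bigl\langle\frac{u^2}2+\frac{u^4}4\Bigr\rangle,\qquad\omega_l^2=2+2\sin l\alpha .
\]
The reflection of the chain gives the symmetry $u_l\mapsto(-1)^lu_l$.

SPO1 is the solution $u=u_0=\sqrt{2a/(1-2a)}\,c(s)$. Here $c=\cn(s|a)$, $s=t\sqrt{2/(1-2a)}$, $0<a<\frac12$, and $E/n=a(1-a)/(1-2a)^2$ \cite{AB06}. In the time $s$, and in units of the amplitude, the Lagrangian is proportional to
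\begin{equation}\label{eq:lag}
\sum_l\tfrac12\nu_lu_l'^2-\bigl\langle\tfrac12(1-2a)u^2+\tfrac12au^4\bigr\rangle,\qquad\nu_l=\frac1{1+\sin l\alpha}>\frac12 .
\end{equation}
The variational equations decouple into the Hill equations
\begin{equation}\label{eq:hill}
\nu y''+Vy=0,\qquad V=1-2a+6ac^2,\qquad\nu=\nu_l .
\end{equation}
The period of $V$ is $2K$, where $K=K(a)$ is the complete elliptic integral. All integrals below are over $[0,K]$. We use the classical bounds $(2K/\pi)^2\le(1-a)^{-1/2}$ and $c\le\cos(\pi s/2K)$, valid for $0\le a<1$ and $0\le s\le K$.

\begin{proof}[Proof of Theorem~\ref{th:2}]
\emph{Step 1: the threshold.}
Let $\tau_1>\tau_2>\cdots$ be the values of $\nu$ for which \eqref{eq:hill} has a solution with $y'(0)=y(K)=0$. From now on $y$ is the first eigenfunction, with $y(0)=1$. Since $c''=-(1-2a+2ac^2)c$, we have
\begin{equation}\label{eq:id}
(\tau_1-1)\int c'y'=4a\int c^3y,\qquad\int c'y'=\int(1-2a+2ac^2)cy .
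\end{equation}
Hence $1<\tau_1<3$. The Wronskian $y'c-yc'$ vanishes at both ends. Its derivative is
\[
-\bigl[(1-2a)(\tau_1^{-1}-1)+2a(3\tau_1^{-1}-1)c^2\bigr]cy,
\]
and the bracket is decreasing in $s$. So the Wronskian is nonpositive, and $\varrho=y/c$ decreases from $\varrho(0)=1$.

The function $\mathcal E=\tau_1y'^2+Vy^2$ satisfies $\mathcal E'=V'y^2\le0$. Since $y\le c$, we get $\mathcal E(K)\ge1+4a-3a$. As $c'(K)^2=1-a$, this means
\begin{equation}\label{eq:rho}
1\ge\varrho(K)^2\ge\frac{1+a}{(1-a)\tau_1}.
\end{equation}

Now write the Rayleigh quotient $\int Vy^2/\int y'^2$ in the variable $\operatorname{am}s\in[0,\pi/2]$ and differentiate in $a$. This gives
\begin{equation}\label{eq:HF}
\frac{d\tau_1}{da}\int y'^2=\int(6c^2-2)y^2+\int\frac{\sn^2s}{2\dn^2s}\,\mathcal E .
\end{equation}
The first term equals $a^{-1}(\tau_1\int y'^2-\int y^2)$. It is positive by \eqref{eq:rho} and $\int y'^2\ge(\pi/2K)^2\int y^2$. So $\tau_1$ increases from $1$ to $3$ with positive derivative.

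Since $c'$ solves \eqref{eq:hill} with $\nu=1$, the first instability interval is $1<\nu<\tau_1$. No higher interval meets $\nu\ge\frac12$. Indeed, for $-\frac14\le a<\frac12$ we have $0\le2V<4-8a+12ac^2$. The three lowest periodic eigenvalues of the Lam\'e operator $-\partial_s^2-(4-8a+12ac^2)$ are $0$, with eigenfunction $cc'$, and $a-2\pm2\sqrt{1-a+4a^2}$ \cite{WW}. Only one of them is negative, so the claim follows by comparison.

Stability is therefore lost exactly when $\tau_1=\nu_{-1}=1/(1-\sin\alpha)\le2$. At that point \eqref{eq:rho} gives
\begin{equation}\label{eq:crit}
\sin\alpha\ge\frac{2a}{1+a},\qquad a\le\frac13,\qquad\varrho(K)^2\ge\frac12 .
\end{equation}
The mode $l=-1$ crosses the edge of an open instability interval transversally. Over the full period it has a non-semisimple multiplier $+1$, and it is odd under the reflection. All other transversal multipliers differ from $1$.

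\emph{Step 2: the direction of the bifurcation.}
Fix the units of \eqref{eq:lag} at the critical value of $a$. Consider the action on a quarter period $[0,T]$, with $u'(0)=u(T)=0$. Its critical points extend by reflection to periodic orbits. Lyapunov--Schmidt reduction along $u_{-1}=\lambda y$ gives
\[
\mathcal A_0(T)+\tfrac12\varkappa(T)\lambda^2-\Gamma\lambda^4+\cdots,\qquad\varkappa=(\nu_{-1}-\tau_1)\int y'^2 .
\]
By \eqref{eq:prod}, $\chi_{-1}^2=1+\frac12(\chi_{-2}-\chi_2)$ and $\langle\chi_{-1}^4\rangle=\frac32$. Only the modes $0,\pm2$ are thus forced at order $\lambda^2$. Eliminating them yields
\begin{equation}\label{eq:Gamma}
\Gamma=\tfrac38Y+18a^2\left[\mathcal G(1)+\tfrac14\mathcal G(\nu_2)+\tfrac14\mathcal G(\nu_{-2})\right],\qquad
\mathcal G(\nu)=\sum_{j\ge1}\frac{f_j^2}{\nu-\tau_j}.
\end{equation}
Here $Y=2a\int y^4$ and $f_j=\int cy^2y_j$, where the $y_j$ are the eigenfunctions normalized by $\int y_j'^2=1$.

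The energy is $-\partial_T$ of the action. Put $E_0=-\mathcal A_0'$. Along the bifurcating branch, to leading order,
\begin{equation}\label{eq:branch}
\delta T=\frac{4\Gamma}{\varkappa'}\lambda^2,\qquad\delta E=\frac{4E_0'\Gamma_E}{\varkappa'}\lambda^2,\qquad\Gamma_E=\Gamma+\frac{\varkappa'^2}{8|E_0'|}.
\end{equation}
Here $E_0'<0$ because the period decreases with the energy, and $\varkappa'>0$ by Step 1. We show that $\Gamma_E<0$ by three estimates.

(a) \emph{The terms $j=1$.} By \eqref{eq:id}, the quantity $\Theta=4af_1^2/[(\tau_1-1)\int y^4]$ equals
\[
\Theta=\frac{(\int cy^3)^2}{\int y^4\int c^2y^2}\cdot\frac{\int c^2y^2/\int c^3y}{\int Vy^2/\int Vcy}.
\]
The first factor is (mean of $\varrho$)$^2$ divided by the mean of $\varrho^2$, for the weight $c^2y^2$. By Kantorovich's inequality and \eqref{eq:crit}, it is at least $4\varrho(K)/(1+\varrho(K))^2>0.97$.

The second factor is the ratio of the means of $\varrho$ for the weights $c^3y$ and $Vcy$. It is at least $1$ by Chebyshev's inequality, since $\varrho$ and $c^2/V$ both decrease. So $\Theta>0.97$, and the terms $j=1$ contribute to $\Gamma$ the amount
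\[
-\frac94\Theta Y\left[1-\frac14\,\frac{1-\sin2\alpha}{2\cos\alpha-1}+\frac14\,\frac{1+\sin2\alpha}{1+2\cos\alpha}\right]\le-\frac94\cdot\frac56\,\Theta Y<-1.818\,Y .
\]

(b) \emph{The terms $j\ge2$.} We have $\tau_2\le(1+4a)(2K/3\pi)^2<0.32$, $\nu_2>0.535$ and $\nu_{-2}>1$. Hence
\[
\frac{\tau_2}{1-\tau_2}+\frac{\tau_2}{4(\nu_2-\tau_2)}+\frac{\tau_2}{4(\nu_{-2}-\tau_2)}<1,
\]
and these terms contribute at most $18a^2\sum_{j\ge2}f_j^2/\tau_j$. Parseval's identity gives
\[
\sum_{j\ge1}\frac{f_j^2}{\tau_j}=\int\frac{c^2y^4}{V}\le\frac1{1+4a}\int y^4 .
\]
Using $(\tau_1-1)/\tau_1=\sin\alpha$ and \eqref{eq:crit}, the contribution is at most
\[
\frac92Y\left[\frac{2a}{1+4a}-0.97\frac a{1+a}\right]\le\frac92Y\left[\frac1{17}+\frac{0.03}4\right]<0.3\,Y .
\]
The middle inequality follows from $38a^2-12a+1>0$ and $a\le\frac13$.

(c) \emph{The difference $\Gamma_E-\Gamma$.} The mean of $\sn^2/2\dn^2$ is $K_a/K$. It equals the mean of $c^2/2(1-a)$, so it is at most $1/4(1-a)$. In our fixed units the explicit energy and period of SPO1 therefore give
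\[
\frac{dE_0}{da}=\frac1{2a(1-2a)},\qquad\Bigl|\frac{dT}{da}\Bigr|=\frac K{1-2a}-K_a\ge\frac{3K}{4(1-2a)} .
\]
In \eqref{eq:HF} the function $\sn^2/\dn^2$ increases, $\mathcal E$ decreases, and $\int\mathcal E=2\int Vy^2$. By Chebyshev's inequality the right side of \eqref{eq:HF} is at most
\[
\int\Bigl[6c^2-\tfrac32+\frac{a}{2(1-a)}(6c^2-1)\Bigr]y^2 .
\]
Replace $c$ by $\cos(\pi s/2K)$, which can only increase the integral. The functions $6\cos^2-\frac32$ and $6\cos^2-1$ have mean squares $27/4$ and $17/2$. For $a\le\frac13$ the Cauchy--Schwarz inequality then gives
\[
\Bigl(\frac{d\tau_1}{da}\int y'^2\Bigr)^2\le\frac{27}4(1+a)^2K\int y^4 .
\]
Hence
\[
\Gamma_E-\Gamma=\frac{(\frac{d\tau_1}{da}\int y'^2)^2}{8\,|dT/da|\,(dE_0/da)}\le\frac98(1-2a)^2(1+a)^2Y\le1.125\,Y .
\]

Adding the three estimates,
\[
\Gamma<\Gamma_E<(0.375-1.818+0.3+1.125)Y<0 .
\]
By \eqref{eq:branch} the new branch lies at $E>E_c$, which proves (i).

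We record a consequence. The noncritical multipliers differ from $1$, so near $E_c$ all terms of degree at most $4$ that are linear in $\xi$ can be removed. On $\xi=0$ the Hamiltonian then has the form \eqref{eq:nf} up to degree $4$, with $d=1$. The new branch is $m+bq^2=0$, so $b>0$. The derivative of the frequency with respect to the energy on this branch, divided by that on SPO1, is $1-\varsigma g_0^2/(2bh_{00})$. By \eqref{eq:branch} this ratio equals $\Gamma/\Gamma_E>1$. Therefore
\begin{equation}\label{eq:sign}
\varsigma\,b\,h_{00}<0 .
\end{equation}

\emph{Step 3: nonresonance.}
For $l\neq0$ let $2\cos\pi\rho_l(a)$ be the discriminant of \eqref{eq:hill}, with $\rho_l(0)=\nu_l^{-1/2}$. The $\rho_l$ are the Floquet frequencies divided by the frequency of SPO1. We show that no nontrivial sum $\sum\ell_l\rho_l(a)$ is constant. It follows that the frequencies are rationally independent for all but countably many $E<E_c$.

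Suppose that such a sum is constant, and continue it analytically along $a<0$. A mode that changes stability passes through a band edge at which $\rho_l$ has a branch point. If no other mode in the sum is at a band edge there, then $\ell_l=0$.

First let $-\frac14\le a<0$. By Step 1 and \eqref{eq:id}, the only band edges with $\nu>\frac12$ are $\nu=1$ and $\nu=\tau_1(a)<1$. At $a=-\frac14$ the positive function $\psi=c-c^3/5$ satisfies $-\psi''-2V\psi=\frac25c^3$, so $\tau_1<\frac12$. Hence every mode with $l>0$ changes stability in this range, and does so alone. All $\ell_l$ with $l>0$ therefore vanish.

Now let $\nu>1$ and $a<0$. The operator $-\partial_s^2-V$ is nonnegative on antiperiodic functions. Indeed, $c$ is a positive supersolution for the even ones, and $-c'$ is a positive solution for the odd ones. So the only possible band edge is the periodic ground state. The ground state energy of $-\partial_s^2-V/\nu$ is strictly concave in $1/\nu$ and vanishes at $1/\nu=0$. At most one $\nu>1$ is therefore at a band edge for a given $a$.

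As $a\to-\infty$, after rescaling $s$ by $\sqrt{|a|}$, the potential $-V/|a|$ separates into distant copies of $4-6\operatorname{sech}^2$. The bottom of the spectrum tends to that of $-\nu\partial^2+4-6\operatorname{sech}^2$. This is zero for $\nu=1$ and positive for $\nu>1$. So every mode with $l<0$ also changes stability, and the remaining $\ell_l$ vanish.

\emph{Step 4: the twist matrix.}
Let $\mathcal H''(E)$ be the Hessian in the actions of the Birkhoff normal form at SPO1. It is meromorphic on $(0,E_c)$. To show that it is invertible outside a discrete set, we let $E\to0$.

By Rink's theorem \cite{R06}, the quartic normal form $Z$ of the chain at its equilibrium depends only on the actions and has an invertible Hessian, for every $N$. Averaging gives, per bond,
\begin{equation}\label{eq:Z}
Z''_{ll'}=\tfrac34\omega_l\omega_{l'}(2-\delta_{ll'})\langle\chi_l^2\chi_{l'}^2\rangle .
\end{equation}
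After scaling all amplitudes by $\sqrt{I_0}$, the Hamiltonian is the harmonic part plus $I_0Z$ plus an even remainder $O(I_0^2)$. Normalizing at the periodic orbit, up to transversal degree $3$, involves the divisors
\[
\ell\cdot\omega+\tfrac34\omega_0I_0\,(2\,\ell\cdot\omega-\ell_0\omega_0).
\]
In degrees $1$ and $3$ the integer $\ell_0$ is odd, by evenness. In degrees $0$ and $2$, a divisor with $\ell_0=0$ has $\ell\cdot\omega\ne0$ unless its term depends only on the actions. So all divisors are at least $cI_0$ in modulus, and the transformation is $O(I_0)$-close to the identity. It changes the quartic terms by $O(I_0^2)$. Thus $\mathcal H''(E)\to Z''$, as required.

For $k\ge3$ we also need an invertible $k\times k$ block at $E_c$. Choose modes $l_1,\dots,l_k$ such that $l_i/n\to\theta_i\in(0,\frac1{16})$ as $n\to\infty$. By \eqref{eq:prod}, the corresponding block of $\mathcal H''$ involves only the modes $0$, $l_i$ and $\pm l_i\pm l_j$. It is thus the block of a truncated system with a fixed number of modes.

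The frequencies of that system converge to $\sqrt2\,[\cos(\pi\theta/2)+\sin(\pi\theta/2)]$, with $\theta=0,\ \theta_i,\ \pm\theta_i\pm\theta_j$. These are linearly independent functions of $(\theta_1,\dots,\theta_k)$. We can therefore choose the $\theta_i$ so that their values are rationally independent. By \eqref{eq:crit} the amplitude at $E_c$ tends to zero as $n\to\infty$. The preceding argument then applies uniformly in $n$, and the block converges to $\frac34\omega_{l_i}\omega_{l_j}(2-\frac12\delta_{ij})$. This matrix is invertible. So for $N\ge N_0(k)$ the block is continuous and invertible at $E_c$.

\emph{Step 5: conclusion.}
Fix $E$ outside the exceptional sets of Steps 3 and 4. The Birkhoff normal form exists to every order and has invertible twist. So Lemma~\ref{lem:kam} applies as $D\to0$, once ICs with a small transversal amplitude are discarded.

The Birkhoff actions differ from those of the linearized flow by $O(|\zeta|^3)$. Hence the rows of $\mathbf Y$, after dividing all but $dI_0$ by $D$, are uniformly independent. This gives $\sigma_1/t\asymp1$ and $\sigma_j/t\asymp D^2$ for $2\le j\le N$, because $h_{00}\ne0$ and $\mathcal H''$ is invertible. Lemma~\ref{lem:svd} proves (ii).

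Near $E_c$ the action of the critical mode is $J=(p^2+mq^2)/2\sqrt m+O(|\zeta|^3)$. So the factorization \eqref{eq:matrix} holds with $\epsilon^2=\mu$, $\eta=D/\mu$ and $\mathbf R=\mathbf R_0=\mathbf 1$. The bounds on $\mathbf U$ and $\mathbf U_0$ are independent of $E$ once $D$ is small enough. The same is true of $\sigma_1/t\asymp|h_{00}|$.

Some entries of $\mathbf T$ may now be large as $\mu\to0$. However, its $(I_0,J)$ block is determined by the normal form on $\xi=0$ found in Step 2. By \eqref{eq:F} the determinant of that block is
\[
\frac{\mu}{4m}\,(3\varsigma bh_{00}-g_0^2),
\]
which stays away from zero by \eqref{eq:sign}. Hence $\sigma_1\sigma_2/t^2\ge cD^2/\mu^2$.

For $k\geq3$, the singular values of \eqref{eq:matrix} dominate those of the block chosen in Step 4. This gives $\sigma_j/t\ge cD^2$ for $j\le k$. Lemma~\ref{lem:svd} now proves (iii).
\end{proof}

\section{Statistical analysis of deviation vectors}\label{sec:dev}

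Four ways of choosing the initial vectors were compared in \cite{MMS20}: normal or uniform coordinates, with or without orthonormalization. Our results hold for all four. Lemma~\ref{lem:svd} applies both to independent isotropic vectors and to uniformly random orthonormal frames. The laws obtained from uniform coordinates have bounded densities with respect to these two, so events of small probability remain unlikely. Dividing by $\G_k(0)$, whose law is fixed, does not change any exponent either.

For the two isotropic choices there is also an exact agreement. We have
\[
\ln\frac{\G_k(t)}{\G_k(0)}=\ln\frac{\|\mathbf Mv_1\wedge\dots\wedge\mathbf Mv_k\|}{\|v_1\wedge\dots\wedge v_k\|}-\sum_{i=1}^k\ln\|\mathbf Mv_i\| .
\]
The first term depends only on the span of the $v_i$. This span is uniformly distributed in both cases, and so is each single $v_i$. The mean of the left side is therefore the same for both choices, for every orbit and at every time.

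\section{Summary and discussion}\label{sec:sum}

Equation \eqref{eq:law} separates the effects of the order, the distance and the energy on the GALI plateau. It confirms the decrease with $k$ and the increase with $D$ found in \cite{MMS20}, and gives their rates. At fixed $D$ it shows that the plateau \emph{rises} as $E\to E_c$.

The plateau can fall only if $D$ is reduced at the same time. Along a path $D\propto\mu$, for example, GALI$_2$ stays of order one, while for $k\ge3$ the index decays as $\mu^{2k-4}$ when $d=1$ and as $\mu^{2k-11/2}$ when $d=2$. At a supercritical bifurcation the same two exponents describe the dependence on $D$ at $E=E_c$. Thus GALI$_3$ distinguishes complex instability from the other two routes while the periodic orbit is still stable.

In the supercritical case Theorem~\ref{th:1} also shows that KAM tori keep density one at the critical energy. The bifurcation of SPO1 is supercritical for every odd $N\ge5$. So if (A1) and (A2) hold for the chain, the regular region around SPO1 does not vanish at $E_c$, although it may be too small to have been resolved in \cite{MMS20}.

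Some questions remain open. We have not verified (A1) and (A2) for the chain. For SPO1 our unconditional result near $E_c$ is therefore a lower bound, with $D$ small depending on $E$. For SPO2, which is found numerically to undergo a Hamiltonian Hopf bifurcation \cite{AB06}, the exponent $7/2$ is conditional on these hypotheses. Finally, our constants are not uniform in $N$, and perturbations in special directions may have other exponents than the randomly directed ones studied here.

\end{document}
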